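\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\mathrm{int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Linearized Calder\'on problem]{Linearized Calder\'on problem and a
Goursat problem for analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Krupchyk, Liimatainen
and Salo on the completeness of products of harmonic functions on analytic
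transversally anisotropic manifolds. The proof needs neither their condition on
geodesics nor the product structure, so it also gives, for the Laplacian, the
recent extension due to Busch, Liimatainen and Uhlmann. Quasimodes, analytic
symbols, FBI transforms and wave front sets are replaced by one Goursat problem,
which is solved by a Neumann series, and by a duality argument modelled on
Holmgren's.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Calder\'on \cite{Cal} asked whether electrical measurements on the surface of a
body determine its conductivity. He settled the linearization of this question
at a constant conductivity by testing against pairs of harmonic exponentials. An
anisotropic body is modelled by a compact Riemannian manifold $(M,g)$ with
boundary, and one may then try to recover a potential $q$ from the
Dirichlet-to-Neumann map of $-\Delta_g+q$. Linearizing at $q=0$ leads to the
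following question.

\begin{question}\label{q}
Suppose that $f\in L^\infty(M)$ and that
\begin{equation}\label{orth}
\int_M f u_1u_2\,dV_g=0
\end{equation}
whenever $u_1,u_2\in L^2(M)$ are harmonic in the interior $M^{\inte}$. Must $f$
vanish?
\end{question}

The answer is yes on surfaces \cite{GT}, on conformally transversally
anisotropic manifolds with injective transversal ray transform
\cite{DKSaU,DKLS}, and on K\"ahler manifolds with enough holomorphic functions
\cite{GST,LS}. In Euclidean domains it is enough to use harmonic functions whose
boundary values are supported in a given open set \cite{DKSjU}, see also
\cite{SU}. A solution of the nonlinear problem of recovering a smooth metric has
been announced in \cite{OAI}, but as noted in \cite{BLU}, its method does not
appear to answer Question~\ref{q}.

Our subject is the answer given by Krupchyk, Liimatainen and Salo \cite{KLS},
who built on \cite{DKLLS}. It concerns the following class of manifolds.

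\begin{defn}
A compact Riemannian manifold $(M,g)$ of dimension $n\ge3$ with smooth boundary
is \emph{transversally anisotropic} if $M\subset\subset\R\times M_0^{\inte}$ and
$g=dx_1^2+g_0$. Here the \emph{transversal manifold} $(M_0,g_0)$ is compact, has
dimension $n-1$, and has smooth boundary.
\end{defn}

Suppose that $(M_0^{\inte},g_0)$ is real analytic and that $f$ is as in
Question~\ref{q}. Extend $f$ by zero, and let $\hat f(\lambda,\cdot)$ be its
Fourier transform in $x_1$. By \cite[Theorem 1.3]{KLS}, the analytic wave front
set $WF_a(\hat f(\lambda,\cdot))$ contains no unit covector that is generated by
a so-called admissible pair of geodesics. By \cite[Theorem 1.4]{KLS}, $f=0$ if
$M_0$ is connected and all unit covectors are of this kind. The proofs use
analytic families of Gaussian beams with exponentially small errors, Carleman
estimates, and the FBI transform.

Busch, Liimatainen and Uhlmann \cite{BLU}, following \cite{SU}, have recently
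removed both the condition on geodesics and the product structure, and they
allow local data and lower order terms. They localize the problem by Runge
approximation, construct solutions by the analytic WKB method, and recognize
their products as the kernel of an FBI transform, using Sj\"ostrand's calculus
on spaces of germs. They conclude by the microlocal form of Holmgren's theorem.

We shall prove the following result without any analytic microlocal analysis.

\begin{thm}\label{thm_main}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with
smooth boundary. Assume that $M$ lies in an open real analytic $n$-manifold to
which $g$ extends as a real analytic metric. Let $\Gamma\subset\p M$ be open and
nonempty. If $f\in L^\infty(M)$ satisfies \eqref{orth} for all harmonic
$u_1,u_2\in C^\infty(M)$ with $\supp(u_j|_{\p M})\subset\Gamma$, then $f=0$.
\end{thm}

\begin{cor}\label{cor_main}
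Let $(M,g)$ be transversally anisotropic, with $M_0^{\inte}$ and
$g_0|_{M_0^{\inte}}$ real analytic. If $f\in L^\infty(M)$ satisfies \eqref{orth}
for all harmonic $u_1,u_2\in L^2(M)$, then $f=0$. In particular,
$WF_a(\hat f(\lambda,\cdot))=\emptyset$ for all $\lambda\in\R$.
\end{cor}

\begin{rem}
Corollary~\ref{cor_main} contains both of the theorems of \cite{KLS} quoted
above. The quasimode construction that serves as their tool is neither used nor
reproved here. Theorem~\ref{thm_main} can also be deduced from \cite{BLU} by
enlarging $M$ slightly, so our contribution is the proof and not the statement.
\end{rem}

The idea is easiest to see in the plane. Suppose that $\re z>0$ on
$\supp f\setminus\{0\}$ near the origin. The harmonic functions $z^je^{-\tau z}$
and $\bar z^le^{-\tau\bar z}$ are then exponentially small on $\supp f$ away
from the origin. They may therefore be cut off and inserted in \eqref{orth}, at
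the cost of an error $O(e^{-c\tau})$ with $c>0$ independent of $j$ and $l$. The
resulting integral is a Laplace transform in the variable $z+\bar z$. Its decay
forces all moments of $f$ over the cap $\{z+\bar z<\eps\}$ to vanish when
$\eps<c$, so $f=0$ in the cap.

On an analytic manifold we take for $z$ a solution of $\langle dz,dz\rangle_g=0$.
Holomorphic functions of $z$ need no longer be harmonic, and we use instead
\[
\int_z^r e^{-\tau t}A(x,t)\,dt,\qquad \int_{\bar z}^r e^{-\tau t}B(x,t)\,dt .
\]
These are exactly harmonic if $A$ and $B$ are harmonic in $x$ and vanish for
$t=z$ and $t=\bar z$, respectively. Their product is essentially the Laplace
transform of the convolution of $A$ and $B$ in $t$. Our main observation is the
following. Once $B$ is fixed, prescribing the second derivative of this
convolution at one point $\eps$ amounts to a boundary condition for $A$ on the
characteristic hypersurface $t=\eps-\bar z$. Together with $A|_{t=z}=0$ this is
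a Goursat problem, and it can be solved for arbitrary polynomial data in a fixed
domain. Thus we again obtain all moments over a cap.

\begin{rem}
Several ingredients are borrowed. The reduction to a local statement is a form
of the Runge arguments of \cite{DKSjU,BLU}, and \cite{BLU} uses phases of the
same type as $z$. Solving an analytic problem for all polynomial data and
arguing by duality is Holmgren's method, see \cite[Chapter 3]{John}. Polynomial
approximation is applied to Question~\ref{q} in \cite{LS}. Integral
representations of solutions, with kernels solving Goursat problems, are
classical \cite{Mar,Vek}. The weighted norm in Section~\ref{sec_families} is of
the kind used by Nagumo \cite{Nag} and Walter \cite{Wal}, and
Lemma~\ref{lem_laplace} is proved by a device of Phragm\'en, see
\cite[Section VI.5]{Yos}.
\end{rem}

We quote three facts about partial differential equations. The first is the
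Cauchy--Kovalevskaya theorem for a single first order equation
\cite[Chapter 3]{John}. The second is that the harmonic functions of a real
analytic metric are real analytic \cite[Theorem 8.6.1]{Hor}. The third is the
solvability of the Dirichlet problem, in the form recalled in
Section~\ref{sec_prelim}.

In Section~\ref{sec_families} we construct $z$ and solve the Goursat problem.
Section~\ref{sec_prelim} extends \eqref{orth} to functions that are only
approximately harmonic. Section~\ref{sec_products} contains the Laplace
transform argument, and Section~\ref{sec_proofs} completes the proofs.

\section{Analytic families of local harmonic functions}\label{sec_families}

In this section $(X,g)$ is a compact connected Riemannian manifold of dimension
$n\ge2$ with smooth boundary, such that $X^{\inte}$ and $g|_{X^{\inte}}$ are
real analytic. We fix a nonempty open set $\Omega\subsetneq X^{\inte}$ and put
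$K=X\setminus\Omega$. The form $\langle\cdot,\cdot\rangle_g$ is extended
bilinearly to complex covectors.

\subsection{Construction of the phase function $z$}

\begin{lem}\label{lem_phase}
There are a point $x_0\in\p\Omega\cap X^{\inte}$ and real analytic coordinates
$(z,y)\in\C\times\R^{n-2}$, centered at $x_0$, such that near $x_0$ we have
\begin{equation}\label{phase}
\langle dz,dz\rangle_g=0,\qquad\text{and}\qquad
\re z>0\ \text{ on } K\setminus\{x_0\}.
\end{equation}
\end{lem}

\begin{proof}
Since $X^{\inte}$ is connected, it contains a boundary point of $\Omega$. In an
analytic chart around that point, choose $p\in\Omega$ very close to it, and let
$x_0$ be a point of $K$ at least Euclidean distance from $p$. Then
$x_0\in\p\Omega$. The function $|x-p|^2-|x_0-p|^2$ is nonnegative on $K$ and has
nonzero differential at $x_0$. Taking a positive multiple of it as $\theta_1$,
we obtain analytic coordinates $\theta=(\theta_1,\theta')$ centered at $x_0$, in
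which $\theta_1\ge0$ on $K$ and $g^{jl}(0)=\delta^{jl}$.

By the implicit function theorem, the equation $g^{jl}(\theta)\xi_j\xi_l=0$ can
be written as $\xi_1=F(\theta,\xi')$ near $\theta=0$, $\xi=(1,i,0,\dots,0)$,
with $F$ holomorphic. The Cauchy--Kovalevskaya theorem gives an analytic
solution near $0$ of
\[
\p_{\theta_1}z=F(\theta,\p_{\theta'}z),\qquad
z|_{\theta_1=0}=i\theta_2+\theta_2^2+\dots+\theta_n^2 .
\]
Since $dz(0)=d\theta_1+i\,d\theta_2$, the functions $z$ and
$y=(\theta_3,\dots,\theta_n)$ are coordinates. Moreover
$\re z=\theta_1(1+O(|\theta|))+|\theta'|^2$, which gives \eqref{phase}.
\end{proof}

A real analytic function near $x_0$ is a convergent power series in
$(z,\bar z,y)$. Replacing $\bar z$ by an independent variable $w$, we regard it
as a holomorphic function of $x=(z,w,y)\in\C^n$. The points of $X$ are those with
$w=\bar z$ and $y$ real. By \eqref{phase} and its complex conjugate, $\Delta_g$
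contains neither $\p_z^2$ nor $\p_w^2$. Hence
\begin{equation}\label{normal}
\Delta_g=2\langle dz,d\bar z\rangle_g\,(\p_z\p_w-Q),\qquad
\langle dz,d\bar z\rangle_g\ne0,
\end{equation}
where $Q$ has order at most two, has holomorphic coefficients near $0$, and
\emph{each term of $Q$ contains at most one derivative in the variables $(z,w)$}.
This description is symmetric in $z$ and $w$.

From now on $|\cdot|$ is the maximum norm, and for small $r>0$ we write
\[
U_r=\{x\in X:|x|<r\},\qquad D_r=\{(x,t)\in\C^n\times\C:|x|\le r,\ |t|\le2r\}.
\]
All complex integrals are taken along line segments, and $\Delta_g$ acts in $x$.

\subsection{Solution of the Goursat problem}

\begin{prop}\label{prop_goursat}
Let $k(x,t,\eps)$ be holomorphic near $0\in\C^{n+2}$. Then the following holds
for all sufficiently small $r>0$. For every $\eps\in[0,r]$ and every polynomial
$\psi$ on $\C^n$ there is a function $A(x,t)$, holomorphic near $D_r$, such that
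$\Delta_gA=0$, $A|_{t=z}=0$, and
\begin{equation}\label{bc}
A(x,\eps-w)+\int_z^{\eps-w}k(x,t,\eps)A(x,t)\,dt=(\eps-z-w)\psi(x),
\qquad |x|\le r.
\end{equation}
\end{prop}

\begin{proof}
Choose $\delta\in(0,1)$ so that $k$ and the coefficients of $Q$ are holomorphic
and bounded when all variables have modulus less than $2\delta$. Let
$\eps\in[0,\delta]$, and omit $\eps$ from the arguments of $k$. With a constant
$\kappa\ge1$ to be chosen, put
\[
d(x,t)=\delta-|y|-|t|-2\kappa|z-t|-\kappa|w+t-\eps|,\qquad
D=\{d>0\}\subset\C^{n+1}.
\]
On $D$ all variables have modulus less than $2\delta$. Let $E$ be the Banach
space of holomorphic functions on $D$ with $\|A\|=\sup_D d\,|A|<\infty$. We shall
solve in $E$ the equation
\begin{equation}\label{fixed}
A=(t-z)\,\psi(z,\eps-t,y)+IA+JA,
\end{equation}
where
\begin{align*}
IA(z,w,y,t)&=\int_t^z\!\int_{\eps-t}^w(QA)(z',w',y,t)\,dw'\,dz',\\
JA(z,w,y,t)&=\int_t^z(kA)(z,\eps-t,y,s)\,ds .
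\end{align*}
Below, $d$ stands for $d(z,w,y,t)>0$, and the constants $C$ do not depend on
$\kappa$ or $\eps$.

If we move $z$ and $w$ by at most $d/(8\kappa)$, and $y$ by at most $d/8$, then
$d$ changes by at most $d/2$. Since each term of $Q$ has at most one derivative
in $(z,w)$, and $d\le1$, Cauchy's estimates give
\[
|QA|\le C\kappa\,d^{-3}\|A\|\quad\text{on } D.
\]
On the segments in the definition of $IA$ we have
$d(z',w',y,t)=d+2\kappa\alpha+\kappa\beta$, where $\alpha=|z-z'|$ and
$\beta=|w-w'|$. Thus $IA$ is well defined and holomorphic on $D$, and
\[
|IA|\le C\kappa\|A\|\int_0^\infty\!\!\int_0^\infty
\frac{d\alpha\,d\beta}{(d+2\kappa\alpha+\kappa\beta)^3}
=\frac{C\|A\|}{4\kappa d}.
\]

For $s$ on the segment from $t$ to $z$ we have $|z-s|+|s-t|=|z-t|$ and
$|s|\le|t|+\kappa|s-t|$. Therefore
\begin{align*}
d(z,\eps-t,y,s)&=\delta-|y|-|s|-2\kappa|z-s|-\kappa|s-t|\\
&\ge\delta-|y|-|t|-2\kappa|z-t|\ge d.
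\end{align*}
Thus $JA$ is well defined and holomorphic on $D$. As $|z-t|\le1/\kappa$, it
satisfies $|JA|\le C\|A\|/(\kappa d)$.

Fix $\kappa$, independent of $\eps$ and $\psi$, so large that $I+J$ has norm at
most $1/2$ on $E$. Polynomials belong to $E$, so a Neumann series solves
\eqref{fixed}. If $\eps\le r<\delta/(13\kappa)$, then $D_r\subset D$.

On the right hand side of \eqref{fixed} only $IA$ depends on $w$. Hence
$\p_z\p_wA=QA$, that is, $\Delta_gA=0$. All three terms vanish for $t=z$.
Finally, for $t=\eps-w$ we have $IA=0$, and \eqref{fixed} becomes \eqref{bc}.
\end{proof}

\section{A preliminary estimate for products}\label{sec_prelim}

Let $M$, $\Gamma$ and $f$ be as in Theorem~\ref{thm_main}. Pushing $\p M$
slightly outwards near a point of $\Gamma$, we obtain a compact connected
manifold $X\supsetneq M$ with smooth nonempty boundary, lying in the given
analytic manifold, such that $\p M\setminus\p X\subset\subset\Gamma$. Extend $f$
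by zero to $X$, and fix an open ball $V\subset X^{\inte}\setminus M$. From now on,
\[
\Omega \text{ is the component of } X^{\inte}\setminus\supp f
\text{ containing } V,\qquad K=X\setminus\Omega.
\]
Our goal is to show that $\Omega=X^{\inte}$.

Let $G$ be the inverse of $\Delta_g$ on $X$ with Dirichlet boundary conditions,
see \cite[Section 5.1]{Tay}. It is bounded on $L^2(X)$ and symmetric for the
pairing $\int_X uv\,dV_g$. If $h\in C_0^\infty(X^{\inte})$, then $Gh$ is smooth
on $X$, it vanishes on $\p X$, and $G\Delta_gh=h$.

\begin{lem}\label{lem_est}
There is $C>0$ such that for all $u,v\in C_0^\infty(X^{\inte})$,
\[
\Big|\int_X fuv\,dV_g\Big|\le C\big(\|u\|\,\|\Delta_gv\|+\|\Delta_gu\|\,\|v\|
+\|\Delta_gu\|\,\|\Delta_gv\|\big),
\]
where all norms are taken in $L^2(K)$.
\end{lem}

\begin{proof}
For $h_1,h_2\in C_0^\infty(V)$ the functions $Gh_j|_M$ may be used in
\eqref{orth}, so that
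\begin{equation}\label{green}
0=\int_X f\,Gh_1\,Gh_2\,dV_g=\int_X h_1\,G(fGh_2)\,dV_g .
\end{equation}
Thus $G(fGh_2)$ vanishes in $V$. It is harmonic, and hence analytic, in the
connected set $\Omega$, so it vanishes in $\Omega$. Consequently \eqref{green}
holds for every $h_1\in L^2(X)$ that vanishes on $K$. Fixing such an $h_1$ and
repeating the argument for $G(fGh_1)$, we see that \eqref{green} holds whenever
$h_1,h_2\in L^2(X)$ both vanish on $K$.

Take $h_1=1_\Omega\Delta_gu$ and $h_2=1_\Omega\Delta_gv$. Since $f=0$ in
$\Omega$, we get
\[
\int_K f\,\big(u-G(1_K\Delta_gu)\big)\big(v-G(1_K\Delta_gv)\big)\,dV_g=0 .
\]
It remains to expand the product and to use the boundedness of $G$.
\end{proof}

\section{Products of harmonic functions as Laplace transforms}
\label{sec_products}

\subsection{A fact about the Laplace transform}

\begin{lem}\label{lem_laplace}
Let $m\in C([0,c])$. If
$|\int_0^ce^{-\tau\sigma}m(\sigma)\,d\sigma|\le Ce^{-c\tau}$ for all $\tau\ge1$,
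then $m=0$.
\end{lem}

\begin{proof}
Let $0<a<c$. Expanding the outer exponential in its power series, we find
\[
\Big|\int_0^c\big(1-\exp(-e^{\tau(a-\sigma)})\big)m(\sigma)\,d\sigma\Big|
\le C\sum_{j=1}^\infty\frac{e^{j\tau(a-c)}}{j!}.
\]
As $\tau\to\infty$ the right hand side tends to $0$, and the integral tends to
$\int_0^am\,d\sigma$ by dominated convergence. Since $a$ is arbitrary, $m=0$.
\end{proof}

\subsection{An exact identity on small caps}
We keep the notation of Section~\ref{sec_prelim}. Assume that
$\Omega\ne X^{\inte}$, and let $x_0$ and the coordinates be given by
Lemma~\ref{lem_phase}. Primes on $B$ denote derivatives in its last variable. It
is essential that the number $c$ below does not depend on $A$ and $B$.

\begin{prop}\label{prop_cap}
For every sufficiently small $r>0$ there is $c\in(0,r)$ with the following
property. Let $A$ and $B$ be holomorphic near $D_r$, with
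\[
\Delta_gA=\Delta_gB=0,\qquad A|_{t=z}=0,\qquad B|_{t=w}=0 .
\]
Then for $0<\sigma<c$,
\begin{equation}\label{cap}
\int\limits_{U_r\cap\{z+\bar z<\sigma\}}\!\!\! f(x)
\Big(A(x,\sigma-\bar z)B'(x,\bar z)
+\int_z^{\sigma-\bar z}\!\!A(x,t)B''(x,\sigma-t)\,dt\Big)dV_g=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $r$ be so small that $\overline{U_r}$ is a compact part of the chart on which
\eqref{phase} holds, and that \eqref{normal} holds for $|x|\le r$. Choose
$\chi\in C_0^\infty(U_r)$ equal to $1$ near $x_0$. By \eqref{phase} and
compactness, there is $c\in(0,r)$ such that
\begin{equation}\label{c}
\re z\ge0\ \text{ on } K\cap U_r,\qquad
\re z\ge c\ \text{ on } K\cap U_r\cap\supp(1-\chi).
\end{equation}
The implied constants below may depend on $A$ and $B$, but not on $x$ or
$\tau\ge1$.

\textbf{Step 1. Testing with decaying harmonic functions.}
For $|x|<r$ put
\[
u_\tau(x)=\int_z^re^{-\tau t}A(x,t)\,dt,\qquad
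v_\tau(x)=\int_w^re^{-\tau t}B(x,t)\,dt .
\]
Since $A|_{t=z}=0$, one derivative in $z$ may be taken under the first integral
sign, followed by any derivatives in $w$ and $y$. As $\Delta_g$ does not contain
$\p_z^2$, it follows that $\Delta_gu_\tau=0$. On the path of integration
$\re t\ge\re z$, so $u_\tau$ and its first derivatives are $O(e^{-\tau\re z})$ in
$U_r$. The same statements hold for $v_\tau$.

By \eqref{c}, on $K$ the functions $\chi u_\tau$ and $\chi v_\tau$ are $O(1)$, and
their Laplacians are $O(e^{-c\tau})$. Also
$(1-\chi^2)u_\tau v_\tau=O(e^{-c\tau})$ on $K\cap U_r$. Lemma~\ref{lem_est}
therefore gives
\begin{equation}\label{decay}
\int_{K\cap U_r}fu_\tau v_\tau\,dV_g=O(e^{-c\tau}).
\end{equation}

\textbf{Step 2. The product is a Laplace transform.}
Let $x\in K\cap U_r$. By Cauchy's theorem and \eqref{c}, changing the upper limits
in $u_\tau$ and $v_\tau$ to $z+r$ and $\bar z+r$ causes errors $O(e^{-r\tau})$.
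Hence
\[
u_\tau v_\tau=\int_0^r\!\!\int_0^re^{-\tau(z+\bar z+\alpha+\beta)}
A(x,z+\alpha)B(x,\bar z+\beta)\,d\alpha\,d\beta+O(e^{-r\tau}).
\]
We replace $\beta$ by the real variable $\sigma=z+\bar z+\alpha+\beta$. The region
$\sigma\ge c$ contributes $O(e^{-c\tau})$. In the region $\sigma<c$ the conditions
$\alpha,\beta\le r$ hold automatically. Thus
\[
u_\tau v_\tau=\int_0^ce^{-\tau\sigma}W(x,\sigma)\,d\sigma+O(e^{-c\tau}),
\]
where $W(x,\sigma)=0$ for $\sigma\le z+\bar z$, and
\[
W(x,\sigma)=\int_z^{\sigma-\bar z}A(x,t)B(x,\sigma-t)\,dt
\qquad\text{for }\sigma>z+\bar z .
\]
Now \eqref{decay}, Fubini's theorem and Lemma~\ref{lem_laplace} show that
\begin{equation}\label{W}
\int_{K\cap U_r}f(x)W(x,\sigma)\,dV_g=0,\qquad 0<\sigma<c.
\end{equation}

\textbf{Step 3. Differentiation.}
Since $B(x,\bar z)=0$, for $\sigma>z+\bar z$ we have
\[
\p_\sigma W=\int_z^{\sigma-\bar z}A(x,t)B'(x,\sigma-t)\,dt,
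\]
and so $\p_\sigma^2W$ is the expression in parentheses in \eqref{cap}. The
functions $W$, $\p_\sigma W$ and $\p_\sigma^2W$ all tend to $0$ as $\sigma$
decreases to $z+\bar z$, the last one because $A(x,z)=0$. Hence $W$ is of class
$C^2$ in $\sigma$, with bounds uniform in $x$. Differentiating \eqref{W} twice,
and recalling that $f=0$ outside $K$, we obtain \eqref{cap}.
\end{proof}

\section{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_main}}
\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_main}}
Let $X$ and $\Omega$ be as in Section~\ref{sec_prelim}, and suppose that
$\Omega\ne X^{\inte}$. Let $x_0\in\p\Omega$ and the coordinates be given by
Lemma~\ref{lem_phase}.

We first choose $B$. Apply Proposition~\ref{prop_goursat} with $z$ and $w$
interchanged, and with $k=0$, $\eps=0$, $\psi=1$. This gives a function $B$,
holomorphic near the origin, such that
\[
\Delta_gB=0,\qquad B(x,w)=0,\qquad B(x,-z)=-z-w .
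\]
For $x=(0,w,0)$ we have $B(x,w)-B(x,0)=w$, and letting $w\to0$ we see that
$B'(0,0)=1$. Hence
\[
b(x)=B'(x,w),\qquad k(x,t,\eps)=\frac{B''(x,\eps-t)}{b(x)}
\]
are holomorphic near the origin.

Fix $r>0$ so small that $B$ is holomorphic near $D_r$, that $b\ne0$ for
$|x|\le r$, and that Proposition~\ref{prop_goursat}, for this $k$, and
Proposition~\ref{prop_cap} both apply. Let $c$ be given by
Proposition~\ref{prop_cap}, and fix $\eps\in(0,c)$.

Given a polynomial $\psi$, let $A$ be the function provided by
Proposition~\ref{prop_goursat}. For $\sigma=\eps$, the expression in parentheses
in \eqref{cap} is $b$ times the left hand side of \eqref{bc}. Therefore
\[
\int_{U_r\cap\{z+\bar z<\eps\}}f\,b\,(\eps-z-\bar z)\,\psi(z,\bar z,y)\,dV_g=0 .
\]
The domain of integration does not depend on $\psi$, and the polynomials in
$(z,\bar z,y)$ are dense in $C(\overline{U_r})$. Since $b\,(\eps-z-\bar z)$ has no
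zeros in this domain, $f=0$ almost everywhere in $U_r\cap\{z+\bar z<\eps\}$, which
is a neighborhood of $x_0$.

Thus $x_0$ belongs to $X^{\inte}\setminus\supp f$ and to the closure of its
component $\Omega$. It follows that $x_0\in\Omega$, which contradicts
$x_0\in\p\Omega$. Hence $\Omega=X^{\inte}$, and $f=0$. \qed

\subsection{Proof of Corollary \ref{cor_main}}
The manifold $\R\times M_0^{\inte}$ and its metric $dx_1^2+g_0$ are real analytic.
Let $M'$ be a component of $M$. Its boundary is nonempty, since $x_1$ attains a
maximum on $M'$. A smooth harmonic function on $M'$, extended by zero to the other
components, is harmonic in $M^{\inte}$ and belongs to $L^2(M)$.
Theorem~\ref{thm_main} with $\Gamma=\p M'$ therefore gives $f=0$ on $M'$. Thus
$f=0$ on $M$, and $\hat f(\lambda,\cdot)=0$ has empty analytic wave front set for
every $\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{BLU} L. Busch, T. Liimatainen, G. Uhlmann, \emph{Density of products of
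solutions and the linearized Calder\'on problem in an analytic background},
preprint (2026), arXiv:2610.19288.

\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem},
Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc.
Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{DKSaU} D. Dos Santos Ferreira, C. Kenig, M. Salo, G. Uhlmann,
\emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math.
\textbf{178} (2009), 119--171.

\bibitem{DKSjU} D. Dos Santos Ferreira, C. Kenig, J. Sj\"ostrand, G. Uhlmann,
\emph{On the linearized local Calder\'on problem}, Math. Res. Lett. \textbf{16}
(2009), 955--970.

\bibitem{DKLLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, T. Liimatainen,
M. Salo, \emph{The linearized Calder\'on problem in transversally anisotropic
geometries}, Int. Math. Res. Not. (2020), no. 22, 8729--8765.

\bibitem{DKLS} D. Dos Santos Ferreira, Y. Kurylev, M. Lassas, M. Salo, \emph{The
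Calder\'on problem in transversally anisotropic geometries}, J. Eur. Math. Soc.
\textbf{18} (2016), 2579--2626.

\bibitem{GST} C. Guillarmou, M. Salo, L. Tzou, \emph{The linearized Calder\'on
problem on complex manifolds}, Acta Math. Sin. (Engl. Ser.) \textbf{35} (2019),
1043--1056.

\bibitem{GT} C. Guillarmou, L. Tzou, \emph{Calder\'on inverse problem with partial
data on Riemann surfaces}, Duke Math. J. \textbf{158} (2011), 83--120.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential
operators I}, 2nd ed., Springer, 1990.

\bibitem{John} F. John, \emph{Partial differential equations}, 4th ed., Springer,
1982.

\bibitem{KLS} K. Krupchyk, T. Liimatainen, M. Salo, \emph{Linearized Calder\'on
problem and exponentially accurate quasimodes for analytic manifolds}, Adv. Math.
\textbf{403} (2022), 108362. Theorem numbers refer to arXiv:2009.05699.

\bibitem{LS} T. Liimatainen, M. Salo, \emph{Applications of the Stone--Weierstrass
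theorem in the Calder\'on problem}, Ann. Fenn. Math. \textbf{49} (2024), 583--600.

\bibitem{Mar} V. A. Marchenko, \emph{Sturm--Liouville operators and applications},
Birkh\"auser, 1986.

\bibitem{Nag} M. Nagumo, \emph{\"Uber das Anfangswertproblem partieller
Differentialgleichungen}, Japan. J. Math. \textbf{18} (1942), 41--47.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{SU} J. Sj\"ostrand, G. Uhlmann, \emph{Local analytic regularity in the
linearized Calder\'on problem}, Anal. PDE \textbf{9} (2016), 515--544.

\bibitem{Tay} M. E. Taylor, \emph{Partial differential equations I. Basic theory},
2nd ed., Springer, 2011.

\bibitem{Vek} I. N. Vekua, \emph{New methods for solving elliptic equations},
North-Holland, 1967.

\bibitem{Wal} W. Walter, \emph{An elementary proof of the Cauchy--Kowalevsky
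theorem}, Amer. Math. Monthly \textbf{92} (1985), 115--126.

\bibitem{Yos} K. Yosida, \emph{Functional analysis}, 6th ed., Springer, 1980.

\end{thebibliography}

\end{document}
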